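\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{QCD String Axions for Every Gauge Algebra from $M$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice calculations find a massive pseudoscalar, the worldsheet axion, on the confining string of Yang-Mills theory. Acharya and Torres argued from $M$-theory on quotients of the Bryant-Salamon $G_2$-manifold that such a mode occurs only for the gauge algebras $\mathfrak{su}(N\geq 3)$, $\mathfrak{so}(4N+2)$ and $\mathfrak{e}_6$. We show that in the same backgrounds, at large volume, an axion occurs for every simple algebra with a non-trivial center, including $\mathfrak{su}(2)$, $\mathfrak{sp}(N)$, $\mathfrak{so}(2N+1)$, $\mathfrak{so}(4N)$ and $\mathfrak{e}_7$. It is a narrow $0^{--}$ resonance, neutral under all continuous isometries. It is composed of two worldsheet fermions, as Pr\'eau recently found for Witten's holographic model. We compute the attraction between these fermions from the light-cone supermembrane and find that it equals the scalar curvature of the minimal three-sphere divided by four times the string tension, for every gauge algebra. This fixes the binding energy of the axion and its coupling to the self-intersection density. The formula also holds for the squashed $\mathbb{D}_7$ metrics, and an axion persists when the spin structure breaks supersymmetry.
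\end{abstract}

\maketitle

\section{Introduction}
A long electric flux tube in a confining gauge theory carries two massless phonons $X^{i=1,2}$, which describe its transverse position. In $SU(N)$ Yang-Mills theory the lattice spectrum \cite{ABT} requires one further mode \cite{DFG}. This is a massive particle $a$ which is odd under reflections both transverse to and along the string, so that its quantum numbers are $0^{--}$. It couples to the self-intersection density of the worldsheet \cite{DFG,DG},
\begin{equation}\label{eq:coupling}
 \mathcal{L}\supset Q\,a\,\epsilon^{ij}\epsilon^{\alpha\beta}K^i_{\alpha\gamma}K^{j\,\gamma}_{\beta},
\end{equation}
where $K^i_{\alpha\beta}$ is the extrinsic curvature.

Two explanations of this particle have come from string theory. Acharya and Torres \cite{AT} considered the $M$-theory realization of 4D $\mathcal{N}=1$ Super-Yang-Mills (SYM) \cite{Ach,AMV,AW}, where the string is an M2-brane on a closed geodesic of a $G_2$-manifold \cite{AchString}. They identified the axion with a modulus of the geodesic, leaving its mass and $Q$ undetermined. They concluded that it is absent for
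\begin{equation}\label{eq:list}
 \mathfrak{g}=\mathfrak{su}(2),\ \mathfrak{sp}(N),\ \mathfrak{so}(2N+1),\ \mathfrak{so}(4N),\ \mathfrak{e}_7 .
\end{equation}
Pr\'eau \cite{Preau} then studied the Green-Schwarz string in Witten's model of large-$N$ $SU(N)$ Yang-Mills theory. He showed that a contact interaction binds two worldsheet fermions into an axion, and computed its binding energy and $Q$. That work treats one non-supersymmetric background and leaves the dependence on the gauge algebra open. The question is a sharp one, because the $0^{--}$ level has been measured for $SU(2)$, albeit at a single length and lattice spacing, and lies on the same smooth curve in $1/N^2$ as those of $SU(3),\dots,SU(12)$ \cite{AthTep}.

In this note we answer it for the $G_2$ backgrounds. Let $T$ be the string tension and $\cR$ the scalar curvature of the minimal three-sphere, and set
\begin{equation}\label{eq:c}
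 c=\frac{\cR}{4T}.
\end{equation}
We show that for $c\ll1$, and for \emph{every} simple $\mathfrak{g}$ with non-trivial center, the elementary strings carry a $0^{--}$ resonance which is a singlet of all continuous isometries. At leading order its mass and coupling are
\begin{equation}\label{eq:main}
 m_a=2m_\psi\Big(1-\frac{c^2}{8}\Big),\qquad |Q|=\frac{\sqrt{c}}{4},
\end{equation}
and its width is $O(m_ac^3)$. Here $m_\psi$ is the physical mass of the lightest massive worldsheet fermion. For the Bryant-Salamon metric with a sphere of radius $r$, one has $c=3/(2Tr^2)$ and, at tree level, $m_\psi=1/(2r)$. In particular the selection rule \eqref{eq:list} does not hold.

The idea of seeking the axion as a fermion bound state, and the reduction of that problem to a contact potential, are due to \cite{Preau}. What is new here is the result for all gauge algebras and at finite rank, the geometric formula \eqref{eq:c}, and a short derivation from the light-cone membrane. We treat the M2-brane as a probe and work to leading order in $c$. This is the large-volume (``MQCD'') regime in which the rule \eqref{eq:list} was derived. We do not claim a derivation for the gauge theories with their Kaluza-Klein (KK) modes decoupled.

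Section \ref{sec:review} reviews the backgrounds. Section \ref{sec:refl} explains how reflections act on a wrapped membrane, which shows where the argument for \eqref{eq:list} fails. Section \ref{sec:spectrum} gives the worldsheet spectrum, and Section \ref{sec:axion} derives \eqref{eq:c} and \eqref{eq:main}. Section \ref{sec:nonsusy} treats non-supersymmetric strings. The curvature computation is in Appendix \ref{app:curv}.

\section{Review: Confining Strings from $G_2$-manifolds}\label{sec:review}
The confining vacuum is $M$-theory on $\mathbb{R}^{3,1}\times Y/\Gamma$, where $Y=S^3\times\mathbb{R}^4$ carries the Bryant-Salamon metric \cite{BS}. A point of $Y$ is a pair $(z,y)$ of quaternions with $|z|=1$. The isometries $SU(2)_u\times SU(2)_v\times SU(2)_w$ act by \cite{AW}
\begin{equation}\label{eq:isom}
 z\to uzv^{-1},\qquad y\to vyw^{-1},
\end{equation}
and $\Gamma\subset SU(2)_u$ is the finite group of type $\mathfrak{g}$. We call the sphere $y=0$ the \emph{core}. It is the fixed locus of $w=-1$ and is therefore totally geodesic.

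String charges lie in $H_1(Y/\Gamma)=\mathrm{Ab}(\Gamma)$, the center of the simply connected gauge group. By an \emph{elementary string} we mean an M2-brane along $x^0$, $x^3$ and a simple closed geodesic of the core, whose deck transformation $\gamma\in\Gamma$ is listed in Table \ref{tab:strings}. Each $\gamma$ is a shortest representative of its charge, and these charges generate the center. We write $k$ for the order of $\gamma$.

\begin{table}[h]
\caption{Elementary strings. The element $u$ normalizes $\Gamma$ and obeys $u\gamma u^{-1}=\gamma^{-1}$. The second spinor string of $\mathfrak{so}(2N)$ has $\gamma=e^{\qi\pi/(N-2)}\qj$ and the same $k$ and $u$.}\label{tab:strings}
\begin{ruledtabular}
\begin{tabular}{lccc}
string & $\gamma$ & $k$ & $u$\\ \hline
$\mathfrak{su}(N)$ & $e^{2\pi\qi/N}$ & $N$ & $\qj$\\
$\mathfrak{so}(2N)$ vector & $e^{\qi\pi/(N-2)}$ & $2N-4$ & $\qj$\\
$\mathfrak{so}(2N)$ spinor & $\qj$ & $4$ & $\qi$\\
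$\mathfrak{e}_6$ & $(1+\qi+\qj+\qk)/2$ & $6$ & $(\qi-\qj)/\sqrt2$\\
$\mathfrak{e}_7$ & $(1+\qi)/\sqrt2$ & $8$ & $\qj$
\end{tabular}
\end{ruledtabular}
\end{table}

Perturbation theory on the membrane probes only a neighborhood of the geodesic. We may therefore pass to the cover $Y/\langle\gamma\rangle$ and conjugate $\gamma$ to $e^{2\pi\qi/k}$. The geodesic is then an orbit of the circle $U(1)_u=\{e^{\qi t}\}$.

For the same reason the two routes to non-simply laced algebras invoked in \cite{AT} need no separate calculation. Freezing a singularity turns on a flat $C_3$, which does not enter the membrane's equations of motion. Folding $\mathfrak{su}(2N)$ to $\mathfrak{sp}(N)$, or $\mathfrak{so}(2N)$ to $\mathfrak{so}(2N-1)$, can be done by adjoining to $\Gamma$ the element $(\varrho,1,-1)$, with $\varrho=\qj$ or $\varrho=e^{\qi\pi/(2N-4)}$ respectively. This element acts freely on the three-sphere of the ultraviolet geometry and by an outer automorphism on $\Gamma$. The fundamental string in the first case, and the spinor string in the second, remain simple geodesics with the same $\gamma$ and $u$.

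For $\mathfrak{su}(N\geq3)$ we also allow the $\mathbb{D}_7$ metrics \cite{Brand,CGLP,Hori}, whose existence is proved in Theorem B of \cite{FHN}. These are complete $G_2$ metrics on $Y$ which keep the symmetries $U(1)_u\times SU(2)_v\times SU(2)_w$ and $u=\qj$. Their core is a sphere of radius $r$ whose $U(1)_u$ orbits are shortened by a factor $\eta<1$. The Bryant-Salamon metric has $\eta=1$. The sectional curvatures of the core are $\kappa_h$ for the plane orthogonal to the orbit and $\kappa_v$ for planes containing it:
\begin{equation}\label{eq:berger}
 \kappa_h=\frac{4-3\eta^2}{r^2},\quad \kappa_v=\frac{\eta^2}{r^2},\quad \cR=2\kappa_h+4\kappa_v .
\end{equation}
The geodesic has length $L=2\pi\eta r/k$, and $T=T_{M2}L$.

For $\eta=1$ it follows that $c\leq 3\pi/[2T_{M2}\mathrm{Vol}(S^3/\Gamma)]$. Thus $c$ is small whenever the core is large in Planck units. If $L$ is sub-Planckian, the modes constant along the geodesic form a IIA string \cite{DHIS}, and the expansion in $c$ is its $\alpha'$ expansion.

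\section{Reflections of a Wrapped Membrane}\label{sec:refl}
The reflection $\mathsf{R}^{11D}_i$ sends $x^i\to-x^i$ and $C_3\to-C_3$. To preserve $\int C_3$ it must map a membrane to its mirror image \emph{with the orientation reversed}. For $i=3$ this returns the original string, so $\mathsf{R}^{11D}_3$ is the longitudinal parity. For $i=1,2$ it returns a string on the oppositely oriented geodesic.

The oriented geodesics in the class of $\gamma$ are $z(t)=e^{\qi t}z_0$. They form a two-sphere, labelled by
\begin{equation}
 \mathbf{n}=z^{-1}\partial_tz=z_0^{-1}\,\qi\, z_0\in S^2\subset\mathrm{Im}\,\mathbb{H}.
\end{equation}
(For $k=2$ the axis $\qi$ is also a modulus, which does not affect what follows.) The label $\mathbf{n}$ is invariant under all of $SU(2)_u$, so it is well defined on the quotient. It changes sign when the orientation is reversed. Hence
\begin{equation}\label{eq:antipodal}
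 \mathsf{R}^{11D}_1\circ(u,v,w):\quad \mathbf{n}\to-v\,\mathbf{n}\,v^{-1}.
\end{equation}
With $u$ as in Table \ref{tab:strings} this maps the family to itself. It fixes a given string when $v\mathbf{n}v^{-1}=-\mathbf{n}$, so every elementary string has a transverse reflection symmetry.

For the simply laced algebras in \eqref{eq:list} no internal isometry is needed to undo charge conjugation, and it was inferred in \cite{AT} that both moduli are even. However, $\mathsf{R}^{11D}_1$ alone acts on $S^2$ as the antipodal map and fixes no string. Any reflection that does fix one has determinant $-1$ on the tangent plane, by \eqref{eq:antipodal}. \emph{Exactly one of the two moduli in $\mathbf{n}$ is odd, for every gauge algebra.}

This removes the selection rule, but it does not yet produce the lattice axion. The moduli describe an $O(3)$ model whose particles are triplets of $SU(2)_v$. The SYM fields are neutral under $SU(2)_v\times SU(2)_w$, and so is the self-intersection density. The coupling \eqref{eq:coupling} therefore requires a singlet, which we now find.

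\section{QCD String Worldsheet Spectrum}\label{sec:spectrum}
At a point of the geodesic write $TY=\mathrm{Im}\,\mathbb{H}\oplus\mathbb{H}$, where the first summand is tangent to the core. Its basis $e_{1,2,3}=\qi,\qj,\qk$ is chosen so that $e_1$ is the unit Killing vector $U$ of $U(1)_u$. The algebra $\mathfrak{su}(2)_w\subset\mathfrak{g}_2$ is generated by right multiplications $F_\ell$ on $\mathbb{H}$. Its centralizer in $\mathfrak{g}_2$ is generated by
\begin{equation}
 E_\ell(x,y)=([e_\ell,x],\,e_\ell y),\qquad \ell=1,2,3 .
\end{equation}
A combination of $U(1)_u$ and $SU(2)_v$ fixes the geodesic pointwise and acts by $E_1/2$. We call its charge $q$.

The endomorphism $\nabla U$ lies in $\mathfrak{g}_2$, commutes with $SU(2)_w$, and annihilates $U$. Thus $\nabla U=\mu E_1$ for some $\mu$, which we take to be positive. On the core $U$ is a Killing vector of constant length, so $\kappa_v=|\nabla_{e_2}U|^2=4\mu^2$ and
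\begin{equation}
 \mu=\frac{\eta}{2r}.
\end{equation}
Let $s$ be arc length along the geodesic. The covariant derivative $\nabla_s$ is the Lie derivative along $U$ plus the action of $\nabla U$. On a mode of KK momentum $p\in(2\pi/L)\mathbb{Z}$ it is therefore
\begin{equation}\label{eq:twist}
 \nabla_s=i(p+2\mu q).
\end{equation}

In static gauge the quadratic action consists of the Jacobi operator for the bosons and the Dirac operator twisted by the normal bundle for the fermions (see e.g.\ \cite{HM}). The mass squared of a boson is $(p+2\mu q)^2$ minus the sectional curvature of its plane with $U$. That curvature is $4\mu^2$ for the two directions $\xi$ in the core. It is $-2\mu^2$ for the four directions $y$, by $SU(2)_w$ invariance and Ricci-flatness.

The fermions are chiral spinors of the normal $SO(8)$. Under $SO(2)_\perp\times SU(3)$ they decompose as $(\mathbf{1}+\mathbf{3})_{1/2}$ plus conjugates, where $\mathbf{3}$ is the normal space of the geodesic in $Y$. They give four towers of 2D Dirac fermions with transverse spin $J_\perp=1/2$ and masses $|p+2\mu q|$. Table \ref{tab:spec} collects the results.

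\begin{table}[h]
\caption{Worldsheet fields. Each row is a complex field, whose conjugate has the opposite $p$, $J_\perp$ and $q$.}\label{tab:spec}
\begin{ruledtabular}
\begin{tabular}{lcccc}
field & mass$^2$ & $|J_\perp|$ & $|q|$ & $SU(2)_w$\\ \hline
$X^1+iX^2$ & $p^2$ & $1$ & $0$ & $\mathbf{1}$\\
$\xi$ & $(p+2\mu)^2-4\mu^2$ & $0$ & $1$ & $\mathbf{1}$\\
$y$ & $(p+\mu)^2+2\mu^2$ & $0$ & $1/2$ & $\mathbf{2}$\\ \hline
$\lambda$ & $p^2$ & $1/2$ & $0$ & $\mathbf{1}$\\
$\Psi$ & $(p+2\mu)^2$ & $1/2$ & $1$ & $\mathbf{1}$\\
$\psi$ & $(p+\mu)^2$ & $1/2$ & $1/2$ & $\mathbf{2}$
\end{tabular}
\end{ruledtabular}
\end{table}

The bosonic and fermionic masses squared have equal sums at each $p$. The massless modes are the phonons, the goldstino $\lambda$, and the moduli in $\xi$ (two of them, or four when $k=2$). The radial modes $y$ start at mass $\sqrt3\mu$, which is set by the curvature and not by the Planck scale. For all the strings of Section \ref{sec:review}, the lightest massive particle is the doublet $\psi$ with $p=0$ and mass $\mu$.

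The gauge algebra enters Table \ref{tab:spec} only through the spacing of $p$. Since KK momentum is conserved, tree amplitudes of $p=0$ modes involve only $p=0$ fields. \emph{At fixed $T$, $r$ and $\eta$ they are the same for all gauge algebras.}

The $O(3)$ model of the moduli has coupling $g^2=4/(Tr^2)$ and a gap proportional to $e^{-2\pi/g^2}$ \cite{HMN}. Every scale below is a power of $c$ times $\mu$, so we may expand around a fixed $\mathbf{n}$. In this expansion a state with $q=0$ and a constant wavefunction on $S^2$ is an $SU(2)_v$ singlet.

\section{The Worldsheet Axion}\label{sec:axion}
In static gauge no boson couples linearly to two $p=0$ quanta of $\psi$. Indeed $\bar\psi\psi$ has $(|J_\perp|,|q|)=(0,0)$ and $\psi\psi$ has $(1,1)$, and neither occurs among the bosons of Table \ref{tab:spec}. The tree amplitude for $\psi\bar\psi\to\psi\bar\psi$ is therefore a contact term. At threshold it is a constant, the same for transmission and reflection, and it is equivalent to a potential
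\begin{equation}\label{eq:pot}
 V(x)=-(c_1\Pi_1+c_3\Pi_3)\,\delta(x).
\end{equation}
Here $\Pi_1$ and $\Pi_3$ project on the $SU(2)_w$ singlet and triplet.

We determine $c_1$ and $c_3$ from the reflection amplitude, which we compute in light-cone gauge. The change of gauge multiplies the worldsheet $S$-matrix by a phase $1+O(1/T)$ (see e.g.\ \cite{KMRZ}). At order $1/T$ this affects only transmission.

\subsection{Light-Cone Action}
Take $x^\pm\propto x^0\pm x^1$, so that the transverse space is $\mathbb{R}^2_{2,3}\times Y$. The spatial coordinates on the membrane are $(\sigma,s)$, and its fermions form a real $SO(9)$ spinor $\theta$. The Lagrangian is
\begin{align}\label{eq:lc}
 \mathcal{L}={}&\frac{T_{M2}}{2}\Big[|D_\tau X|^2-|\partial_\sigma X\wedge\partial_sX|^2\Big]+\frac{i}{2}\theta^TD_\tau\theta\nonumber\\
 &+\frac{i}{2}\theta^T\hat\gamma_a\big(\partial_\sigma X^a\nabla_s\theta-\partial_sX^a\nabla_\sigma\theta\big)-\frac{\nu\,\cQ}{2T_{M2}},
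\end{align}
with a constant $\nu$ and
\begin{equation}
 \cQ=\tfrac14R_{abcd}\,s^{ab}s^{cd},\qquad s^{ab}=-\tfrac{i}{4}\theta^T\hat\gamma^{ab}\theta .
\end{equation}
The derivative $D_\tau$ includes the gauge field of area-preserving diffeomorphisms, and $R_{abab}>0$ on a sphere.

Apart from $\cQ$, this is the flat-space action \cite{dWHN} made covariant. There can be no other terms, for the following reason. In light-cone gauge every non-zero fermion bilinear has an upper index $-$. Boost invariance requires this index to be contracted with $dX^+$, or to be the free index of the supervielbein $E^-$. A differential form contains $dX^+$ at most once. Thus $E^-$ contains at most two bilinears, and $E^a$ and the super three-form at most one. A bilinear has the dimension of length, and the background has no tensor of dimension one over length. The curvature can therefore appear only in a term $R\,\theta^4dX^+$ of $E^-$, which adds directly to the light-cone Hamiltonian. This term is unique, because the Weyl tensor $\mathbf{495}$ occurs once in
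\begin{equation*}
 \Lambda^4\mathbf{16}=\mathbf{495}+\mathbf{231}+\mathbf{44}+\mathbf{924}+\mathbf{126}.
\end{equation*}
At linear order in the metric, \eqref{eq:lc} has the structure of the graviton vertex of \cite{DNP}.

In the point-particle limit the Hamiltonian is proportional to $\nabla^*\nabla+\nu\cQ$. This must be the Lichnerowicz operator, so $\nu=1$. We nevertheless keep $\nu$ free, and will recover its value from worldsheet Lorentz invariance.

Now expand around $X^3=\sigma$, with the membrane wound along $U$. Choose $\hat\gamma_2=\sigma_1$, $\hat\gamma_3=\sigma_3$ and $\hat\gamma_m=\varepsilon\otimes\lambda_m$. Here $\varepsilon=i\sigma_2$ is real, and the $\lambda_m$ are the real antisymmetric Clifford matrices of $Y$, acting on $\mathbb{R}\oplus\mathrm{Im}\,\mathbb{H}\oplus\mathbb{H}$. The field $\psi$ is the component of $\theta$ in $\mathbb{R}^2\otimes\mathbb{H}$. On $\mathbb{H}$ the matrices $\lambda_{1,2,3}$ are left multiplications, up to an immaterial common sign. Using $e_1$ as the complex unit, $\psi$ becomes a doublet of two-component complex spinors with $\nabla_s\psi=iM\psi$ and $M=\mu$. Define
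\begin{equation}
 (\rho,\,J,\,S,\,P)=\psi^\dagger(1,\,\sigma_2,\,\sigma_3,\,\sigma_1)\psi ,
\end{equation}
so that $J^\alpha=(\rho,J)$ is the $\psi$-number current.

The displacement along $U$ can be gauged away, which leaves an auxiliary velocity $W$, with $D_\tau=\nabla_\tau+W\nabla_s$. After integrating over $s$ and normalizing $\psi$, the terms that contribute at tree level are
\begin{align}\label{eq:red}
 \mathcal{L}={}&\psi^\dagger(i\partial_\tau+i\sigma_2\partial_\sigma-M\sigma_3)\psi-\frac{\nu\cQ}{2T}\nonumber\\
 &+\frac{T}{2}\Big[W^2+\sum_{I=2,3}\big(\dot X_I^2-X_I'^2\big)\Big]\nonumber\\
 &-M\big(W\rho+X_3'S+X_2'P\big)+\mathcal{L}_\xi ,
\end{align}
where $X_I$ now denotes the fluctuation. There is no linear coupling to $y$, by $SU(2)_w$ invariance.

In a frame adapted to $U$, the terms linear in $\xi$ from the second line of \eqref{eq:lc} involve $\varepsilon\otimes e_{2}$ and $\varepsilon\otimes e_3$. These matrices are symmetric, so they vanish between anticommuting fields. The only cubic vertex in $\mathcal{L}_\xi$ thus comes from $D_\tau$, and is proportional to $\dot\xi\,\epsilon^{AC}\psi_A^T\psi_C$ plus its conjugate.

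Eliminating $W$ and $X_I$ gives the interaction
\begin{equation}\label{eq:Heff}
 \mathcal{H}=\frac{1}{2T}\Big[M^2\rho^2+M^2f\,(S^2+P^2)+\nu\cQ\Big].
\end{equation}
Here $f=\Delta^2/(\omega^2-\Delta^2)$, where $\omega$ and $\Delta$ are the exchanged energy and momentum. In Appendix \ref{app:curv} we show that for the doublet
\begin{equation}\label{eq:Q}
 \cQ=-2\mu^2J^2+\delta\Big[\rho^2+\tfrac13(\psi^\dagger\bm{\tau}\psi)^2\Big],
\end{equation}
with $\delta=(\kappa_h-\kappa_v)/4$ and $\bm\tau$ the $SU(2)_w$ Pauli matrices.

\subsection{Reflection Amplitude}
The particle and antiparticle spinors of rapidity $\beta$ are
\begin{equation}
 \mathsf{u}=\sqrt{2M}\begin{pmatrix}\cosh\frac\beta2\\[2pt] i\sinh\frac\beta2\end{pmatrix},\qquad \mathsf{v}=\sigma_1\mathsf{u}^* .
\end{equation}
Let the particle go from $\beta_1=B+b$ to $\beta_2=B-b$, and the antiparticle from $\beta_2$ to $\beta_1$.

Exchange of $\xi$ would convert a particle into an antiparticle of the same rapidity. The vertex is proportional to $\mathsf{v}^T(\beta)\mathsf{u}(\beta)=0$, and the accompanying factor $\omega^2/(\omega^2-\Delta^2)$ stays finite as the rapidities approach each other. So $\mathcal{L}_\xi$ does not contribute.

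Each term $(\psi^\dagger\sigma\psi)^2$ in \eqref{eq:Heff} has a direct contraction and an annihilation contraction,
\begin{equation}
 -(\mathsf{u}_2^\dagger\sigma\mathsf{u}_1)(\mathsf{v}_2^\dagger\sigma\mathsf{v}_1),\qquad
 (\mathsf{u}_2^\dagger\sigma\mathsf{v}_1)(\mathsf{v}_2^\dagger\sigma\mathsf{u}_1).
\end{equation}
Their values in units of $4M^2$, and the corresponding values of $f$, are
\begin{equation}\label{eq:vertices}
\begin{array}{c|cc}
 & \text{direct} & \text{annihilation}\\ \hline
 \rho^2 & -\cosh^2B & \sinh^2B\\
 J^2 & -\sinh^2B & \cosh^2B\\
 S^2 & \cosh^2b & -\sinh^2b\\
 P^2 & -\sinh^2b & \cosh^2b\\ \hline
 f & -\cosh^2B & \sinh^2B
\end{array}
\end{equation}
For $N_f$ flavors the flavor factors are $1$ and $N_f\Pi_1$ respectively. For $(\psi^\dagger\bm\tau\psi)^2$ the spinor factors are those of $\rho^2$, and the flavor factors are $3\Pi_1-\Pi_3$ and $2\Pi_3$.

Write the matrix element of $\mathcal{H}$ as $4M^2\cA$. The first two terms of \eqref{eq:Heff} give
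\begin{equation}\label{eq:A0}
 T\cA_0=-2M^2\cosh^2B+2M^2N_f\Pi_1\sinh^2B .
\end{equation}
The curvature term \eqref{eq:Q} gives $\nu\cA_\cQ$, with
\begin{equation}
 T\cA_\cQ=2\mu^2\sinh^2B-4\mu^2\Pi_1\cosh^2B-2\delta\big(\Pi_1+\tfrac13\Pi_3\big).
\end{equation}
For $M=\mu$ and $N_f=2$, the part of the sum that depends on $B$ is
\begin{equation}
 2\mu^2(1-\nu)(2\Pi_1-1)\sinh^2B .
\end{equation}
A boost along the string shifts $B$, so this must vanish. It does so in both flavor channels precisely when $\nu=1$, which confirms the sign and the normalization of the curvature term. What remains is
\begin{equation}
 T\cA=-(6\mu^2+2\delta)\big(\Pi_1+\tfrac13\Pi_3\big).
\end{equation}
By \eqref{eq:berger}, $6\mu^2+2\delta=(\kappa_h+2\kappa_v)/2=\cR/4$. Comparing with \eqref{eq:pot},
\begin{equation}\label{eq:result}
 c_1=\frac{\cR}{4T}=c,\qquad c_3=\frac{c}{3}.
\end{equation}
The force is attractive for all $\eta\leq1$, and it is strongest in the singlet channel.

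\subsection{Mass, Parities and Coupling}
We state the remaining steps for $N_f$ Dirac flavors of mass $M$ with a singlet attraction $c$, since we will use them again. The relative Hamiltonian $-\partial_x^2/M-c\,\delta(x)$ has exactly one bound state,
\begin{equation}\label{eq:bound}
 \phi(x)=\sqrt{\frac{Mc}{2}}\;e^{-Mc|x|/2},\qquad E_B=\frac{Mc^2}{4}.
\end{equation}
The constituents have velocities of order $c$. Derivative interactions, and loops other than the ladders summed in \eqref{eq:bound}, therefore correct $E_B$ at relative order $c$, up to logarithms. Self-energy corrections replace the threshold $2M$ by twice the physical mass. This gives $m_a$ in \eqref{eq:main}. The state has $J_\perp=q=p=0$ and is an $SU(2)_w$ singlet, so it is neutral under all continuous isometries.

By \eqref{eq:vertices}, $J$ annihilates a pair at rest with unit amplitude for each flavor. With relativistic normalization,
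\begin{equation}
 |\langle0|J|a\rangle|^2=2m_aN_f\,|\phi(0)|^2 .
\end{equation}
The conserved current therefore interpolates the bound state:
\begin{equation}\label{eq:F}
 J^\alpha\simeq F\,\epsilon^{\alpha\beta}\partial_\beta a,\qquad F^2=\frac{N_fc}{2}.
\end{equation}

The parities follow from \eqref{eq:F}. A transverse reflection which preserves the string reverses $J_\perp$ and preserves masses. It must exchange $\psi$ with $\bar\psi$, and so sends $J^\alpha\to-J^\alpha$. Thus $a$ is odd, \emph{whichever internal isometry accompanies the reflection}. The longitudinal parity preserves $J_\perp$ and reverses $\sigma$. It fixes $\rho\propto\partial_\sigma a$, so $a$ is again odd. The state is $0^{--}$, and since \eqref{eq:bound} is the only bound state in its channel, there is no scalar partner below the $\psi\bar\psi$ threshold.

To find $Q$, return to static gauge. Any solution of the Nambu-Goto equations in $\mathbb{R}^{3,1}$, times the geodesic, solves the membrane equations. On this background $\psi$ couples to the phonons through the induced metric and through the connection $A_\alpha$ of the $SO(2)_\perp$ normal bundle. At second order in $X^i$ the metric is symmetric in the transverse indices, so only the connection contributes to the pseudoscalar channel. Since $J_\perp=1/2$, the coupling is $\frac12A_\alpha J^\alpha$. The Ricci equation states, up to a choice of orientation, that
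\begin{equation}
 \epsilon^{\alpha\beta}\partial_\alpha A_\beta=\tfrac12\epsilon^{ij}\epsilon^{\alpha\beta}K^i_{\alpha\gamma}K^{j\,\gamma}_\beta .
\end{equation}
Inserting \eqref{eq:F} and integrating by parts gives \eqref{eq:coupling}, with
\begin{equation}\label{eq:Qgen}
 Q^2=\frac{F^2}{16}=\frac{N_fc}{32}.
\end{equation}
Setting $N_f=2$ completes the derivation of \eqref{eq:main}.

As a check, Witten's model has $N_f=4$ and $c=5m_a^2/(6T)$ \cite{Preau}. Equation \eqref{eq:Qgen} then gives $|Q|=(\sqrt{15}/12)\,m_a/\sqrt{T}$, which is the value obtained there.

The amplitude for $a\to X^1X^2$ has modulus $|Q|m_a^4/(2T)$, and the two-body phase space is $1/m_a^2$. The partial width is therefore
\begin{equation}
 \Gamma_{a\to XX}=\frac{Q^2m_a^5}{8T^2}.
\end{equation}
The axion can also decay to pairs of moduli or goldstinos. Each annihilation amplitude is $O(c)$ and $|\phi(0)|^2=O(Mc)$, so the total width is $O(Mc^3)$. This is small compared with $E_B$, and the resonance is well separated from the $\psi\bar\psi$ threshold.

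\section{Non-Supersymmetric Strings}\label{sec:nonsusy}
It was pointed out in \cite{AT} that one can break supersymmetry, without changing the metric, by twisting the spin structure with a character $\chi:\Gamma\to\{\pm1\}$. This is possible for $\mathfrak{su}(2N)$, $\mathfrak{so}(2N)$ and $\mathfrak{e}_7$. We take $\eta=1$ and treat these spaces as classical backgrounds, without addressing their quantum stability. The elements $u$ of Table \ref{tab:strings} preserve $\chi$, so the reflection symmetries survive.

If $\chi(\gamma)=1$, the preceding calculation is unchanged. If $\chi(\gamma)=-1$, then $k$ is even and the fermions in Table \ref{tab:spec} have $p\in(k/r)(\mathbb{Z}+\frac12)$. There are two cases.

\paragraph{\textbf{Strings with $k\geq4$.}}
All fermions are now massive. The lightest is the single Dirac field $\Psi$ with $p=-k/(2r)$, whose mass is
\begin{equation}
 M=\frac{k-2}{2r}.
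\end{equation}
No other pair of particles has its threshold at $2M$. The bilinear $\Psi\Psi$ has $|q|=2$ and couples linearly to no boson, while $\bar\Psi\Psi$ is neutral. The static-gauge interaction is thus again a contact term. Equations \eqref{eq:red}, \eqref{eq:Heff} and \eqref{eq:A0} apply with $N_f=1$ and no $\xi$ vertex, and Appendix \ref{app:curv} gives $\cQ=\kappa_h\rho^2$. By \eqref{eq:vertices} the amplitude is $T\cA=-2M^2-\kappa_h$, which is boost invariant. The attraction is
\begin{equation}\label{eq:cns}
 c_{\rm NS}=\frac{2M^2+\kappa_h}{T}=\frac{(k-2)^2+2}{2Tr^2}.
\end{equation}
It is weak when $T_{M2}L^3\gg1$. There is then a singlet $0^{--}$ resonance with binding energy $Mc_{\rm NS}^2/4$ and $Q^2=c_{\rm NS}/32$.

The flat limit provides another check. As $r\to\infty$ at fixed $L$ we find $c_{\rm NS}\to2M^2/T$. This reproduces the Nambu-Goto energy shift $-2M^2/(T_{M2}\,\mathrm{Area})$ of two quanta moving in opposite directions around the circle.

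\paragraph{\textbf{The $\mathfrak{su}(2)$ string.}}
For $k=2$ the geodesic is also an orbit of a circle in $SU(2)_v$, and we use that circle to define KK momentum. Going once around the geodesic then acts by $v=-1$. By \eqref{eq:isom} this is the product of $u=-1$ and $w=-1$. On the doublet $\psi$ the sign from $w$ cancels the sign from $\chi$, so $\psi$ again has a $p=0$ mode of mass $\mu$. Its tree-level interactions involve only the $SU(2)_w$-singlet bosons, which are periodic. They are those of Section \ref{sec:axion} with $u$ and $v$ exchanged, and so \eqref{eq:c} and \eqref{eq:main} hold unchanged.

\section{Conclusions/Outlook}
In the large-volume $G_2$ vacua, the existence of a worldsheet axion does not depend on whether charge conjugation is an outer automorphism of the gauge algebra. The lightest massive particles on the string are fermions with transverse spin $1/2$, and they attract with strength $\cR/(4T)$. Their singlet bound state is created by their spin current. This makes it a pseudoscalar and also fixes its coupling to the self-intersection density.

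For the Bryant-Salamon metric, \eqref{eq:main} gives the same ratio for every gauge algebra,
\begin{equation}
 \frac{|Q|\sqrt{T}}{m_a}=\frac{\sqrt6}{8}\approx0.31 .
\end{equation}
This may be compared with $0.32$ in Witten's model and about $0.20$ for $SU(3)$ on the lattice \cite{Preau}. Quantitative agreement should not be expected, since the lattice axion has $m_a^2>T$, which is far from our regime.

We have not shown that the resonance survives the continuation to pure SYM or Yang-Mills theory. It is, however, neutral under the KK symmetries, as any surviving state must be. These backgrounds thus give no reason to expect the axion to be absent for the algebras in \eqref{eq:list}, and they are consistent with the $SU(2)$ data of \cite{AthTep}. A lattice study of $Sp(N)$ or $SO(4N)$ flux tubes would distinguish the two pictures directly. It would also be interesting to extend the calculation to strings of higher charge, which involve coincident membranes.

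\appendix
\section{Curvature at the Core}\label{app:curv}
The curvature operator of $Y$ is a symmetric endomorphism of $\mathfrak{g}_2\subset\Lambda^2TY$. At the core,
\begin{equation}
 \mathfrak{g}_2=\langle E_\ell\rangle\oplus\langle F_\ell\rangle\oplus\mathfrak{m},\qquad \mathfrak{m}\subset\mathrm{Im}\,\mathbb{H}\wedge\mathbb{H}.
\end{equation}
The three summands have $SU(2)_w$ spin $0$, $1$ and $1/2$, so the operator is block diagonal. It is a multiple $\alpha_F$ of the identity on the $F_\ell$. Invariance under $E_1$ makes it diagonal on the $E_\ell$, with eigenvalues $\alpha_1$ and $\alpha_2=\alpha_3$.

Let $\Omega^\pm_\ell$ be orthonormal bases of the self-dual and anti-self-dual two-forms on $\mathbb{H}$. As two-forms,
\begin{equation}
 E_1=2e_2\wedge e_3+\sqrt2\,\Omega_1^+,\qquad F_1=\sqrt2\,\Omega_1^- ,
\end{equation}
and cyclically. Thus $|E_\ell|^2=6$ and $|F_\ell|^2=2$.

The core is totally geodesic, so $\kappa_h=\frac46\alpha_1$ and $\kappa_v=\frac46\alpha_2$. The first Bianchi identity, restricted to $\mathbb{H}$, says that the curvature has equal traces on self-dual and anti-self-dual forms. This reads $\frac26\sum_\ell\alpha_\ell=3\alpha_F$, so $\alpha_F=\cR/12$.

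For $E\in\mathfrak{g}_2$ let $s(E)=\frac12E_{ab}s^{ab}$. This is the charge density of $E$ acting on $\theta$. Elements of $\mathfrak{m}$ exchange $\mathbb{H}$ and $\mathrm{Im}\,\mathbb{H}$, so they do not contribute to terms with four $\psi$'s or four $\Psi$'s. For such terms,
\begin{equation}\label{eq:Qapp}
 \cQ=\frac{\kappa_h}{4}s(E_1)^2+\frac{\kappa_v}{4}\sum_{\ell=2,3}s(E_\ell)^2+\frac{\cR}{24}\sum_\ell s(F_\ell)^2 .
\end{equation}

The field $\Psi$ lies in the plane spanned by $e_2$ and $e_3$. Only $E_1$ has matrix elements within this plane, and $s(E_1)=\pm2\rho$. This gives $\cQ=\kappa_h\rho^2$.

For the doublet, $s(E_1)^2=\rho^2$ and $\sum_\ell s(F_\ell)^2=(\psi^\dagger\bm\tau\psi)^2$. Write its real components as $\theta_1^m$ and $\theta_2^m$, where $m=0,\dots,3$ labels $\mathbb{H}$. Together $E_\ell$ and $F_\ell$ generate $\mathfrak{so}(4)$, whose densities are $t^{mn}=-i(\theta^m_1\theta^n_1+\theta^m_2\theta^n_2)$. Also $J=\pm i\sum_m\theta^m_1\theta^m_2$. Since the $\theta$'s anticommute,
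\begin{align}
 \sum_\ell\big[s(E_\ell)^2+s(F_\ell)^2\big]&=2\sum_{m<n}(t^{mn})^2\nonumber\\
 &=-4\sum_{m<n}\theta_1^m\theta_1^n\theta_2^m\theta_2^n=-2J^2 .
\end{align}
Use this identity to eliminate $s(E_2)^2+s(E_3)^2$ from \eqref{eq:Qapp}. With $\kappa_v=4\mu^2$ and $\cR/24-\kappa_v/4=\delta/3$, the result is \eqref{eq:Q}.

\end{document}
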